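\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\VV}{\mathcal V}
\newcommand{\UU}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notations}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal error term in the effective Wiener--Ikehara theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}

\begin{abstract}
De Roton and R\'ev\'esz proved an effective Wiener--Ikehara theorem for
moderately or slowly decreasing functions whose transform has several
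singularities on the line of convergence. We determine its optimal form.
We first remove the square roots, the iterated logarithm and the auxiliary
growth hypothesis from their estimates, and we allow remainders as small as
any power of $1/\log x$. Then, for a prescribed concave modulus of decrease
and prescribed bounds on the transform, we find the largest possible error
up to a factor $1+o(1)$, as the value of an extremal problem for entire
minorants of the Heaviside function. For moderately decreasing functions this
yields an inequality with three explicit constants, none of which can be
lowered. The main tool is an exact form of the lemma of Ganelius and Tenenbaum.
\end{abstract}

\section{Introduction}

The Wiener--Ikehara theorem recovers the asymptotic behavior of a nondecreasing
function from the boundary behavior of its transform; see \cite[Chapter III]{Ko}
for its history. We ask how large the error can be when monotonicity holds only
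approximately.

Let $A$ be a real function of locally bounded variation, vanishing on
$(-\infty,1)$, such that $\mathcal A(s)=\int_{1-}^\infty x^{-s}\,dA(x)$ converges
for $\Re s>1$. The expected main term is a real-valued finite sum
\[
M(x)=x\sum_j c_jx^{i\tau_j}\frac{(\log x)^{\omega_j}}{\Gamma(\omega_j+1)}
\qquad(\tau_j\in\RR,\ \omega_j>-1).
\]
Put $\Om=\max_j\omega_j$, $\omega=\min_j\omega_j$ and
\begin{align*}
G(s)&=\frac{\mathcal A(s+1)}{s+1}-\sum_j\frac{c_j}{(s-i\tau_j)^{\omega_j+1}},\\
\eta(\si,T)&=\int_{-T}^T|G(2\si+i\tau)-G(\si+i\tau)|\,d\tau .
\end{align*}
The function $A$ is \emph{moderately decreasing} if
\begin{equation}\label{moderate}
A(y)-A(x)\ge-B_1(y-x)-B_2x\varphi(x)\qquad(1\le x\le y),
\end{equation}
where $B_1,B_2\ge0$ and $\varphi$ is nonincreasing, with $\varphi(1)=1$ and limit
$0$. For a locally bounded real function $f$ write
\[
\nu_h(x)=\sup\{f(y)-f(y'):x\le y\le y'\le e^hy\},
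\]
and split this as $\nu_h+\Psi_h(x)$, where $\nu_h=\lim_{x\to\infty}\nu_h(x)$. Then
$f$ is \emph{boundedly decreasing} on $[e,\infty)$ if $\nu_1(e)<\infty$, and
\emph{slowly decreasing} if moreover $\nu_h\to0$ as $h\to0$.

Tenenbaum \cite[Chapter II.7]{T} bounded $A-M$ in terms of $\eta$ for
nondecreasing $A$ and one singularity. The main results of \cite{RR} extend his
theorem. For $T\ge1$ and large $x$ they read as follows.

\begin{theorem}[de Roton--R\'ev\'esz]\label{th:RR}
Let
\[
R=\eta\Big(\frac1{\log x},T\Big)+\frac{\log^{\Om_+}x}{T}+\frac1{T^{\omega+1}\log x}.
\]
If $A$ is moderately decreasing, then
\[
|A(x)-M(x)|/x\ll R+\sqrt R+\sqrt{\varphi(\sqrt x)}.
\]
If $f(x)=A(x)/x$ is slowly decreasing and $\eta(\si,T)=O(\si^{-\Om_+})$, then, with
$R'=R+\nu_{1/T}+(\log\log x)/T$,
\[
|A(x)-M(x)|/x\ll R'+\sqrt{\Psi_{1/T}(1)R'}+\sqrt{\Psi_{1/T}(1)\Psi_{1/T}(\sqrt x)} .
\]
\end{theorem}

Related work has taken three directions.
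\begin{itemize}
\item Necessary and sufficient conditions for the asymptotic formula, without a
rate, were given by Debruyne and Vindas \cite{DV1} and by Zhang \cite{Z}.
\item Best constants are known when $G$ is regular on a fixed segment. Graham and
Vaaler \cite{GV} found them for nondecreasing $A$ and one simple pole, and Chirre
and Helfgott \cite{CH} obtained the corresponding explicit formulas for meromorphic
transforms. Debruyne and Vindas \cite{DV2} found the best constant $\pi$ for a linear
modulus of decrease, and deduced upper bounds for general moduli.
\item Debruyne \cite{D1,D2} proved remainder estimates, free of square roots, for
boundary values ranging from H\"older continuous to analytic. He assumes that a
regular modification of the function is monotone, and discusses a quantified form of
slow decrease in a remark in \cite{D2}. He observes that $\eta$ appears to give no
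remainder below $x/\log x$. Optimality of the rates is studied in \cite{D1} for the
Ingham--Karamata theorem, and is anticipated but not pursued in \cite{D2}.
\end{itemize}

Our first result, Theorem \ref{th:linear}, is an inequality which needs no
Tauberian hypothesis and holds for any main term. It replaces the two bounds of
Theorem \ref{th:RR} by
\[
\eta\Big(\frac1{\log x},T\Big)+\frac{\log^{\Om_+}x}{T}+\varphi(x/2)
\quad\text{and}\quad
\eta\Big(\frac1{\log x},T\Big)+\frac{\log^{\Om_+}x}{T}+\nu_{1/T}(x/2),
\]
with no condition on $\eta$. It covers slow decrease of $A(x)/(x\log^mx)$, an
extension suggested at the end of \cite{RR}. It also allows differences of any order
in $\eta$, which removes the barrier $x/\log x$.

Our main result, Theorem \ref{th:main}, concerns the worst case. Given a concave
modulus of decrease and a majorant for $\eta(\si,T)$, both subject only to mild
regularity conditions, it evaluates the supremum of $|A(x)-M(x)|$
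\emph{asymptotically}. For moderately decreasing $A$ the same method gives, as $x$
and $T$ tend to infinity independently,
\begin{multline}\label{three}
\frac{|A(x)-M(x)|}{x}\le(1+o(1))\bigg\{\pi\,\frac{(M'(x)+B_1)_+}{T}
+\kappa_1B_2\varphi(x/2)\\
+\kappa_2\,\frac{e^2\,\eta(1/\log x,T)}{2\pi(e-1)}\bigg\}
+o\Big(\frac{\log^{\Om_+}x}{T}\Big).
\end{multline}
Here $\kappa_1\approx1.243$ and $\kappa_2\approx1.025$ are defined in \eqref{kappa}.
None of $\pi,\kappa_1,\kappa_2$ can be lowered, and Corollary \ref{cor:sharp}
identifies the best function of the three terms in braces.

Section \ref{sec:decrease} expresses the Tauberian conditions through a single
quantity, and Section \ref{sec:prelim} collects some tools. The exact lemma of
Ganelius--Tenenbaum type is proved in Section \ref{sec:GT}. Section \ref{sec:linear}
contains the linear estimates and Section \ref{sec:optimal} the asymptotically exact
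ones.

\begin{notation*}
We write $a_\pm=\max(\pm a,0)$, $\widehat g(\tau)=\int_\RR e^{-i\tau u}g(u)\,du$ and
\[
[g]_T=\frac1{2\pi}\int_{-T}^T|\widehat g(\tau)|\,d\tau\qquad(0<T\le\infty).
\]
Functions are defined at every point, and $\|g\|_\infty$ is the ordinary supremum of
$|g|$.
\end{notation*}

\section{Moduli of decrease}\label{sec:decrease}

We use the variable $u=\log x$. A \emph{remainder} is a measurable function
$r:\RR\to\RR$ which vanishes for $u\le0$, is integrable on $(0,1)$, and is
$O_\ve(e^{\ve u})$ on $[1,\infty)$ for every $\ve>0$. We put
\[
\|r\|_*=\int_0^1|r(u)|\,du+\sup_{u\ge1}e^{-u}|r(u)|,\qquad
G(s)=\int_0^\infty r(u)e^{-su}\,du .
\]
Convergence of $\mathcal A$ implies $A(x)\ll_\ve x^{1+\ve}$. Hence
\begin{equation}\label{rdef}
r(u)=e^{-u}\big(A(e^u)-M(e^u)\big)\qquad(u>0)
\end{equation}
is a remainder, and its transform is the function $G$ of the introduction.

\begin{definition}
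Fix $\lambda\in\{0,1\}$ and $m\ge0$, and let $q(u,v)=e^{\lambda v}(u/(u+v))^m$. The
\emph{local decrease} of $r$ is
\[
D(u,h)=\sup_{0\le v\le h}\{r(u)-q(u,v)\,r(u+v)\}\qquad(u\ge1,\ h>0).
\]
\end{definition}

For \eqref{rdef}, this measures the decrease of $(A-M)/(x^{1-\lambda}\log^mx)$.
Direct substitution gives the following two estimates. If $A$ satisfies
\eqref{moderate}, take $\lambda=1$, $m=0$ and $d(y)=M'(e^y)+B_1$. Then
\begin{equation}\label{Dmod}
D(u,h)\le B_2\varphi(e^u)+\int_u^{u+h}e^{y-u}d(y)_+\,dy,
\end{equation}
and $|d(y)|+|d'(y)|\ll y^{\Om_+}$ for $y\ge1$. If $f(x)=A(x)/(x\log^mx)$, take
$\lambda=0$ and $d(y)=(y^{-m}e^{-y}M(e^y))'$. Then
\begin{equation}\label{Dslow}
D(u,h)\le u^m\sup_{0\le v\le h}\{f(e^u)-f(e^{u+v})\}+u^m\int_u^{u+h}d(y)_+\,dy,
\end{equation}
and $|d(y)|+|d'(y)|\ll y^{\Om-m}$ for $y\ge1$.

\begin{definition}
A \emph{modulus} is a concave nondecreasing function $\mu:(0,\infty)\to(0,\infty)$.
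We allow $\mu(0+)>0$. A \emph{spectral bound} is a nondecreasing function
$H:(0,\infty)\to(0,\infty]$ with $0<H(0+)<\infty$. We set
\[
\rho(\mu,H)=\inf_{T>0}\{\mu(1/T)+H(T)\}.
\]
\end{definition}

Concavity gives the inequality, used throughout,
\begin{equation}\label{concave}
\mu(h)\ge\min(1,h/h')\,\mu(h')\qquad(h,h'>0).
\end{equation}

\section{Preliminary lemmas}\label{sec:prelim}

Fix an integer $k\ge1$. Put $w(v)=e^{-v}(1-e^{-v})^k$ and
\[
\eta_k(\si,T)=\int_{-T}^T\Big|\sum_{j=0}^k(-1)^j\binom kjG\big((j+1)\si+i\tau\big)\Big|\,d\tau
=2\pi\,[r\,w(\si\,\cdot)]_T .
\]
For $k=1$ the weight is Tenenbaum's and $\eta_1=\eta$. If
$\int_{-T}^T|G^{(k)}(\xi+i\tau)|\,d\tau\le Y$ for $\si\le\xi\le(k+1)\si$, then
$\eta_k(\si,T)\le\si^kY$. We note that
\begin{equation}\label{wfacts}
w(v)\le v^k,\qquad -1\le w'(v)/w(v)\le k/v-1\qquad(v>0).
\end{equation}

The first two lemmas serve to localize a function near a point $t$. Localization by
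an auxiliary factor is a classical device in remainder theory; compare \cite{Ga}.

\begin{lemma}\label{l:chi}
For every $n\ge2$ there is a smooth function $\chi=\chi_n$ such that
\[
0<\chi\le\chi(0)=1,\qquad \chi(x)\ll_n(1+|x|)^{-n},\qquad|\chi'|\le n\chi,
\]
and $[g\,\chi(\delta(\cdot-t))]_T\le[g]_{T+\delta}$ for all $g\in L^1$, $t\in\RR$ and
$\delta,T>0$.
\end{lemma}

\begin{proof}
Take $Q\ne0$ with $\widehat Q$ smooth, even, nonnegative and supported in
$[-1/2,1/2]$. Let $\chi$ be the multiple of $Q^2*(1+x^2)^{-n/2}$ with $\chi(0)=1$.
Positivity, decay and the bound for $\chi'$ are inherited from $(1+x^2)^{-n/2}$. That
function is a mixture of Gaussians, so $\widehat\chi/2\pi$ is a probability density
on $[-1,1]$. This gives the remaining assertions.
\end{proof}

Fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le\zeta(0)=1$ and $\widehat\zeta\ge0$.
For $t\ge4$ write
\[
\zeta_t(u)=\zeta\big((u-t)/\sqrt t\,\big),\qquad W_\si(u)=w(\si u)/w(\si t).
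\]

\begin{lemma}\label{l:zeta}
Let $g\in L^1$, $T>0$, $\delta\ge1$ and $j\ge1$. If $0<\si\le t^{-2/3}$, then
\begin{equation}\label{mult1}
[g\,\zeta_tW_\si^{\pm1}]_T\le\big(1+O(t^{-1/6})\big)[g]_{T+\delta}
+O\big((\delta t)^{-j}\|g\|_1\big).
\end{equation}
If $t^{-2/3}<\si\le1$, then
\begin{equation}\label{mult2}
[g\,\zeta_t\,w(\si\,\cdot)]_T\ll t^{-j}\big([g]_{T+\delta}+\|g\|_1\big).
\end{equation}
The constants depend only on $j$ and $k$.
\end{lemma}

\begin{proof}
The quantity $\frac1{2\pi}\int_{-T}^T|\widehat g(\tau-\xi)|\,d\tau$ is at most
$[g]_{T+\delta}$ if $|\xi|\le\delta$, and at most $[g]_T+|\xi|\,\|g\|_1$ for every
$\xi$. So for $a\in C_c^\infty$,
\[
[ga]_T\le[a]_\infty[g]_{T+\delta}+\|g\|_1\int_{|\xi|>\delta}|\xi\,\widehat a(\xi)|\,d\xi .
\]
Write $u=t+z\sqrt t$ with $|z|\le1$. We have $(\log w)^{(i)}(v)\ll_i1+v^{-i}$ for
$i\ge1$. Hence, if $\si\le t^{-2/3}$, the functions $W_\si^{\pm1}-1$ and each of their
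$z$-derivatives are $O(t^{-1/6})$. For $a=\zeta_tW_\si^{\pm1}$ this gives
$[a]_\infty=[\zeta]_\infty+O(t^{-1/6})=1+O(t^{-1/6})$, and integration by parts bounds
the last integral by $O((\delta\sqrt t)^{-2j})$. This proves \eqref{mult1}. If
$t^{-2/3}<\si\le1$, the $i$th $z$-derivative of $\zeta_t(u)w(\si u)$ is
$O_i(t^{i/2}\exp(-t^{1/3}/2))$, and \eqref{mult2} follows in the same way.
\end{proof}

Let $\EE$ be the set of nonnegative integrable functions
$E=\mathbf 1_{(0,\infty)}-F$, where $F$ is a real entire function of exponential type.
By the \emph{type} of $E$ we mean that of $F$, and we always write $K=F'$. We quote
Beurling's theorem from \cite[\S2]{V}.

\begin{lemma}[Beurling]\label{l:beurling}
Let
\[
B(z)=\Big(\frac{\sin\pi z}{\pi}\Big)^2
\Big(\sum_{n\ge0}\frac1{(z-n)^2}-\sum_{n\ge1}\frac1{(z+n)^2}+\frac2z\Big).
\]
The choice $F(x)=\frac12(1-B(-Tx/2\pi))$ gives an element $E_T\in\EE$ of type $T$ with
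$\int E_T=\pi/T$. Every other element of type at most $T$ has a larger integral.
\end{lemma}

The derivative $B'$ is integrable, and its Fourier transform is given in
\cite[\S2]{V}. For $E=E_T$ the numbers $1+\int K_-$ and $\|\widehat K\|_\infty$ are,
respectively,
\begin{equation}\label{kappa}
\kappa_1=1+\frac12\int_\RR(B')_-,\qquad
\kappa_2=\sup_{0<\xi<1}\big|\xi+\pi\xi(1-\xi)(\cot\pi\xi+i)\big| .
\end{equation}
Their numerical values play no role in the proofs.

For any $E\in\EE$, the difference $E-E_1$ is integrable and of exponential type, so
$K\in L^1$ by Bernstein's inequality. Hence $E(\pm\infty)=0$, and $\widehat K$ is
continuous and compactly supported with $\widehat K(0)=1$. For $y>0$ let $\II(y)$ be
the family of components of the bounded open set $\{E>y\}$.

\begin{lemma}\label{l:slice}
For $E\in\EE$ and bounded measurable $g$,
\begin{equation}\label{slice}
g(0)-\int_\RR gK=\int_0^\infty\sum_{(\alpha,\beta)\in\II(y)}\big(g(\alpha)-g(\beta)\big)\,dy .
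\end{equation}
Moreover $\int_0^\infty\#\II(y)\,dy=1+\int K_-$ and
$\int_0^\infty\sum_{I\in\II(y)}|I|\,dy=\int E$.
\end{lemma}

\begin{proof}
The origin and the zeros of $K$ cut $\RR$ into a locally finite family of intervals, on
each of which $E$ is strictly monotone and $E'=-K$. Exclude the countably many values
that $E$ approaches at their endpoints. The left endpoints in $\II(y)$ are then the
points with $E=y$ and $K<0$, together with $0$ when $E(0)<y<E(0)+1$. The right
endpoints are the points with $E=y$ and $K>0$. Substituting $y=E(x)$ on each interval
gives the first two formulas. The third is Fubini's theorem.
\end{proof}

\section{An exact lemma of Ganelius--Tenenbaum type}\label{sec:GT}

The lemma of Ganelius and Tenenbaum \cite{T} bounds a function by its one-sided
oscillation and by the low frequencies of its Fourier transform. We find the exact
bound. For a modulus $\mu$, a spectral bound $H$ and $E\in\EE$, put
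\begin{align*}
\VV_\mu(E)&=\int_0^\infty\sum_{I\in\II(y)}\mu(|I|)\,dy,\\
\UU_H(E)&=\int_0^\infty\sup\{H(\tau):\tau>0,\ |\widehat K(\tau)|>y\}\,dy,
\end{align*}
where $\sup\emptyset=0$, and define
\begin{equation}\label{Sdef}
S(\mu,H)=\inf_{E\in\EE}\{\VV_\mu(E)+\UU_H(E)\}.
\end{equation}
The slicing in $\VV_\mu$ follows the idea of Korneichuk's rearrangements \cite{Kr}. The
representation by a measure in Step 2 below is the usual argument for
Kantorovich--Rubinstein duality.

\begin{lemma}\label{l:exact}
\textup{(i)} If $g$ is real, bounded and integrable, and
\begin{equation}\label{adm}
g(x)-g(x+h)\le\mu(h),\qquad[g]_T\le H(T)\qquad(x\in\RR,\ h,T>0),
\end{equation}
then $\|g\|_\infty\le S(\mu,H)$. The first condition alone implies
\begin{equation}\label{beurl}
\|g\|_\infty\le\kappa_1\,\mu\Big(\frac{\pi}{\kappa_1T}\Big)+\kappa_2[g]_T\qquad(T>0).
\end{equation}

\textup{(ii)} Suppose that $\inf_h\mu(h)/h>0$, and let $\ve>0$. Then there is a
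function $g$ as in \textup{(i)}, smooth apart from its value at $0$, with
$g(0)>S(\mu,H)-\ve$.
\end{lemma}

\begin{proof}
(i) The right side of \eqref{slice} is at most $\VV_\mu(E)$. By Parseval's formula,
\[
\Big|\int gK\Big|\le\int_0^\infty\frac1{2\pi}\int_{|\widehat K|>y}|\widehat g(\tau)|\,d\tau\,dy
\le\UU_H(E).
\]
So $g(0)\le S(\mu,H)$. Apply this to all translates of $g(x)$ and of $-g(-x)$. For
\eqref{beurl} take $E=E_T$. Then $|\int gK|\le\kappa_2[g]_T$, while Lemma \ref{l:slice}
and Jensen's inequality give
\begin{equation}\label{jensen}
\VV_\mu(E_T)\le\kappa_1\,\mu\big(\pi/(\kappa_1T)\big).
\end{equation}

(ii) \emph{Step 1: separation.} Fix $R\ge1$. On the real space $X=C_c^\infty(\RR)$
consider the sublinear functionals
\[
p_1(g)=\sup_{x\in\RR,\,h>0}\frac{g(x)-g(x+h)}{\mu(h)},\qquad
p_2(g)=\sup_{0<T\le R}\frac{[g]_T}{H(T)}.
\]
Both are finite, and positive for $g\ne0$. Let $s=\sup\{g(0):p_1(g),p_2(g)\le1\}$,
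which is finite by \eqref{beurl}. We claim that $s\ge S(\mu,H)$.

On the diagonal of $X\times X$, the functional $(g,g)\mapsto g(0)$ is dominated by
$s\max(p_1(g_1),p_2(g_2))$. A Hahn--Banach extension gives linear functionals $L_1,L_2$
on $X$ such that, with $s_i=\sup\{L_i(g):p_i(g)\le1\}$,
\[
g(0)=L_1(g)+L_2(g),\qquad L_i\le s_ip_i,\qquad s_1+s_2\le s .
\]
Since $|L_2(g)|\le s_2[g]_R/H(0+)$, we have $L_2(g)=\int gK$ for a real entire function
$K$ whose Fourier transform is bounded and supported in $[-R,R]$.

\emph{Step 2: the functional $L_1$.} The function $h/\mu(h)$ is bounded and
nondecreasing. Extend it continuously to $h=0$. For $g\in X$ the function
\[
(\Delta g)(x,h)=\frac{g(x)-g(x+h)}{\mu(h)}=-\frac h{\mu(h)}\int_0^1g'(x+vh)\,dv
\]
belongs to $C_0(\RR\times[0,\infty))$. Extend $\Delta g\mapsto L_1(g)$ to that space
under the sublinear functional $\psi\mapsto s_1\sup\psi$. The extension is positive, so
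$L_1(g)=\int\Delta g\,dP$ for a positive measure $P$ of mass at most $s_1$.

Consequently $L_1(g)=-\int g'\,d\varpi$, where $\varpi$ is the image of
$(h/\mu(h))\,dP\,dv$ under $(x,h,v)\mapsto x+vh$. This is a finite positive measure
whose distributional derivative is $\delta_0-K$. It therefore has a density
$E=\mathbf 1_{(0,\infty)}-F\in\EE$ with $F'=K$. We have
\[
\int_\RR E=\int\frac h{\mu(h)}\,dP,\qquad
E\ge\int_{h>0}\frac{\mathbf 1_{(x,x+h)}}{\mu(h)}\,dP\quad\text{a.e.}
\]
As $E$ is left continuous, for every $a>0$ we get
\[
\int_0^\infty\sum_{I\in\II(y)}(|I|-a)_+\,dy=\int_\RR\inf_{(z,z+a)}E\ dz
\ge\int_{h>0}\frac{(h-a)_+}{\mu(h)}\,dP .
\]
Subtracting from $\int E$, we obtain
\[
\int_0^\infty\sum_{I\in\II(y)}\psi(|I|)\,dy\le\int\frac{\psi(h)}{\mu(h)}\,dP
\]
for $\psi(h)=\min(h,a)$, the last integrand being extended continuously to $h=0$. The
inequality persists for positive combinations of such $\psi$. These include the
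polygons which start at $(0,0)$, interpolate $\mu$ at finitely many points, and are
constant afterwards. Such polygons lie below $\mu$ and approximate it pointwise, so
Fatou's lemma gives $\VV_\mu(E)\le s_1$.

\emph{Step 3: the functional $L_2$.} Both $L_2$ and $p_2$ are continuous for the norm
$[\,\cdot\,]_\infty$. By density, $L_2\le s_2p_2$ extends to all real $g$ which are
inverse Fourier transforms of integrable functions. Put
$K^*(T)=\sup_{\tau>T}|\widehat K(\tau)|$. Take $0<T_1<\dots<T_J$ and finite numbers
$0=H_0\le H_1\le\dots\le H_J$ with $H_j\le H(T_j)$. Choose real $g_j$ such that
$\widehat g_j=0$ on $[-T_j,T_j]$, $[g_j]_\infty=H_j-H_{j-1}$, and $L_2(g_j)$ is
arbitrarily close to $(H_j-H_{j-1})K^*(T_j)$. Then $p_2(\sum g_j)\le1$, whence
\[
s_2\ge\sum_j(H_j-H_{j-1})K^*(T_j)=\int_0^\infty\sup\{H_j:K^*(T_j)>y\}\,dy .
\]
Let the $T_j$ exhaust the positive rationals and let $H_j$ increase to $H(T_j)$.
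Monotone convergence gives $s_2\ge\UU_H(E)$. Thus $s\ge s_1+s_2\ge S(\mu,H)$.

\emph{Step 4: frequencies above $R$.} Choose $g_R\in X$ with $p_1(g_R),p_2(g_R)\le1$ and
$g_R(0)>S(\mu,H)-\ve/2$. By \eqref{beurl}, $\|g_R\|_\infty$ is bounded independently of
$R$. Let $J_R\ge0$ be the Fej\'er kernel, with $\widehat{J_R}(\tau)=(1-|\tau|/R)_+$, and
put
\[
g(x)=\int_\RR g_R(x+R^{-1/2}+v)J_R(v)\,dv .
\]
This function satisfies \eqref{adm} for all $T$. As $R\to\infty$, the mass of $J_R$
outside $|v|\le R^{-1/2}$ tends to $0$. So, uniformly in $h>0$,
\[
g(h)\ge g_R(0)-\mu(h+2R^{-1/2})-o(1)\ge g_R(0)-\mu(h)-o(1),
\]
because $\mu(h+a)-\mu(h)\le\mu(a)-\mu(0+)$. Finally, raise the value $g(0)$ to
$\inf_{h>0}\{g(h)+\mu(h)\}$. This preserves \eqref{adm}, and for large $R$ the new value
exceeds $S(\mu,H)-\ve$.
\end{proof}

We next find the order of $S$ and show that it is stable under a small shift of
frequencies.

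\begin{lemma}\label{l:stable}
With absolute constants, $S(\mu,H)\asymp\rho(\mu,H)$. If $\delta>0$ and
$\rho(\mu,H)\le\theta\mu(1/\delta)$ with $\theta$ sufficiently small, then
\[
S\big(\mu,H(\cdot+\delta)\big)\le\big(1+O(\sqrt\theta)\big)S(\mu,H).
\]
\end{lemma}

\begin{proof}
The upper bound $S\ll\rho$ follows from \eqref{jensen}, \eqref{concave} and
$\UU_H(E_T)\le\kappa_2H(T)$. For any $E\in\EE$ and $\tau>0$ we have
\begin{equation}\label{Khat}
|1-\widehat K(\tau)|\le\frac{2\VV_\mu(E)}{\mu(1/\tau)},\qquad
|\widehat K(\tau)|\,H(\tau)\le\UU_H(E).
\end{equation}
The first inequality is \eqref{slice} for $g(x)=e^{-i\tau x}$, since
$\min(2,\tau h)\le2\mu(h)/\mu(1/\tau)$. The second is immediate from the definition. At
a point where $|\widehat K(\tau)|=1/2$ they give $\rho\le4\VV_\mu(E)+2\UU_H(E)$. Hence
$\rho\le4S$.

Now take any $E$ with $\VV_\mu(E)+\UU_H(E)\le2S$. Put $a=1+\sqrt\theta$ and
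$\tau_0=\delta a/(a-1)$. Then $\mu(1/\tau_0)\ge\rho/(2\sqrt\theta)$. By \eqref{Khat},
$|1-\widehat K|\le\gamma$ on $[0,\tau_0]$ with $\gamma\ll\sqrt\theta$, and so
$H(\tau_0)\le2\UU_H(E)$.

Let $\tilde E(x)=E(x/a)$. Then $\VV_\mu(\tilde E)\le a\VV_\mu(E)$. Since
$\tau/a+\delta\le\max(\tau,\tau_0)$,
\[
\UU_{H(\cdot+\delta)}(\tilde E)\le
\int_0^\infty\sup\{H(\max(\tau,\tau_0)):\tau>0,\ |\widehat K(\tau)|>y\}\,dy .
\]
If $|y-1|>\gamma$, the set $\{|\widehat K|>y\}$ is empty or contains a point
$\tau\ge\tau_0$, so the integrand equals that of $\UU_H(E)$. The integral is therefore at
most $\UU_H(E)+2\gamma H(\tau_0)\le(1+4\gamma)\UU_H(E)$. Take the infimum over $E$.
\end{proof}

Moderate decrease corresponds to affine moduli. For $a,b,c\ge0$ put
\begin{equation}\label{S0}
S_0(a,b,c)=\inf\Big\{a\int E+b\Big(1+\int K_-\Big)+c\,\|\widehat K\|_\infty\Big\},
\end{equation}
the infimum being over $E\in\EE$ of type at most $1$. Let $a,c>0$, let $\mu(h)=aTh+b$,
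and let $H=c$ on $(0,T]$ and $H=\infty$ beyond. Then Lemma \ref{l:slice} and a dilation
give $S(\mu,H)=S_0(a,b,c)$.

\begin{lemma}\label{l:affine}
The function $S_0$ is continuous and homogeneous of degree one, and
\[
\pi a+b+c\le S_0(a,b,c)\le\pi a+\kappa_1b+\kappa_2c .
\]
As $b,c\to0$, we have $S_0(1,b,c)=\pi+\kappa_1b+\kappa_2c+o(b+c)$.
\end{lemma}

\begin{proof}
The two inequalities follow from Lemma \ref{l:beurling} and $\widehat K(0)=1$. As an
infimum of linear functions, $S_0$ is homogeneous, concave and upper semicontinuous. A
finite concave function on a polyhedral set is also lower semicontinuous
\cite[Theorem 10.2]{Ro}.

Let $b_n,c_n\to0$ with $b_n+c_n>0$, and let $E^{(n)}$ attain $S_0(1,b_n,c_n)$ to within
$o(b_n+c_n)$. Then $\int E^{(n)}\to\pi$. The functions $E^{(n)}-E_1$ are entire of type at
most $1$ and bounded in $L^1$, so they form a normal family. By Fatou's lemma and the
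uniqueness in Lemma \ref{l:beurling}, their only limit point is $0$. Scheff\'e's lemma
now gives $E^{(n)}\to E_1$ in $L^1$. By Bernstein's inequality the kernels $K^{(n)}$
converge in $L^1$ to the kernel of $E_1$. So the coefficients of $b_n$ and $c_n$ in
\eqref{S0} tend to $\kappa_1$ and $\kappa_2$, while $\int E^{(n)}\ge\pi$.
\end{proof}

To include small values of $T$ in the next section we need one more variant.

\begin{lemma}\label{l:lambda}
Let $T\ge T_0>0$, $b>0$ and $\lambda\in\{0,1\}$. If $g$ is real, bounded and integrable,
and $g(u)-e^{\lambda v}g(u+v)\le b$ for $u\in\RR$ and $0\le v\le1/T$, then
$\|g\|_\infty\ll_{T_0}b+[g]_{T/2}$.
\end{lemma}

\begin{proof}
For $\lambda=0$ use \eqref{beurl} with $\mu(h)=b(1+Th)$ and with $T/2$ in place of $T$.
For $\lambda=1$, apply this case with $b+(e^{1/T}-1)\|g\|_\infty$ in place of $b$. That
suffices when $T$ exceeds an absolute constant $T_1$.

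Let $\lambda=1$ and $T_0\le T\le T_1$. From $e^{1/T}\inf g\ge\inf g-b$ we get $g+bT\ge0$.
Since $J_{T/2}\gg T$ on $[-1/T,1/T]$,
\[
g(u)\le b+e^{1/T}T\int_0^{1/T}(g(u+v)+bT)\,dv\ll b+\big((g+bT)*J_{T/2}\big)(u),
\]
and the last convolution is at most $bT+[g]_{T/2}$.
\end{proof}

\section{Linear error terms derived from the local decrease}\label{sec:linear}

\begin{theorem}\label{th:linear}
Fix $k,\lambda,m$, as well as $N\ge1$ and $T_0>0$. There are $\si_0,t_0>0$ such that
every remainder $r$ satisfies
\[
w(\si t)|r(t)|\ll\eta_k(\si,T)
+\sup_{u\ge1}\frac{w(\si u)\,D(u,1/T)}{(1+T|u-t|)^N}
+\frac{\si^k\|r\|_*}{(Tt)^N}
\]
for $0<\si\le\si_0$, $t\ge t_0$ and $T\ge T_0$. The numbers $\si_0,t_0$ and the implied
constant depend only on the fixed parameters.
\end{theorem}

\begin{proof}
Let $n=N+1$, and let $0<\gamma\le1/2$ be a small constant. Put
\[
\si_0=\gamma T_0,\qquad u_0=1+\frac{m+k}{\gamma T_0},\qquad t_0=2(u_0+1/T_0).
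\]
Let $Z(u)=w(\si u)\chi_n(\gamma T(u-t))$ and $g=rZ\,\mathbf 1_{[u_0,\infty)}$. This
function is bounded and integrable, and $g(t)=w(\si t)r(t)$. By Lemma \ref{l:chi},
\[
[g]_{T/2}\le\eta_k(\si,T)+T\int_0^{u_0}|r|Z
\ll_\gamma\eta_k(\si,T)+\si^k\|r\|_*(Tt)^{-N}.
\]

For $u\ge u_0$ and $0\le v\le1/T$, the definition of $D$ gives
\begin{multline*}
g(u)-e^{\lambda v}g(u+v)\le Z(u)D(u,1/T)\\
+e^{\lambda v}\Big(\frac{u^mZ(u)}{(u+v)^mZ(u+v)}-1\Big)g(u+v).
\end{multline*}
By \eqref{wfacts}, the logarithmic derivative of $u^mZ(u)$ on $[u_0,\infty)$ is at most
$(m+k)/u_0+\si+n\gamma T\le2n\gamma T$ in absolute value. So the last term is at most
$e^{1/T_0}(e^{2n\gamma}-1)\|g\|_\infty$. For $u<u_0$, the left side involves only values
of $g$ at points below $t_0/2$, and it is $O_\gamma(\si^k\|r\|_*(Tt)^{-n})$.

Now apply Lemma \ref{l:lambda}. Its constant does not depend on $\gamma$, so for small
$\gamma$ the multiple of $\|g\|_\infty$ can be absorbed in the left side. Since
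$Z(u)\ll_\gamma w(\si u)(1+T|u-t|)^{-N}$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $A$ and $M$ be as in the introduction, and let $k\ge1$, $T\ge T_0>0$ and $x\ge x_0$.

\textup{(i)} If $A$ is moderately decreasing, then
\[
\frac{|A(x)-M(x)|}x\ll\eta_k\Big(\frac1{\log x},T\Big)+\frac{\log^{\Om_+}x}T+B_2\varphi(x/2).
\]

\textup{(ii)} If $m\ge0$ and $f(x)=A(x)/(x\log^mx)$ is boundedly decreasing on
$[e,\infty)$, then
\[
\frac{|A(x)-M(x)|}x\ll\eta_k\Big(\frac1{\log x},T\Big)
+\frac{(\log x)^{\max(m,\Om)}}T+\nu_{1/T}(x/2)\log^mx .
\]
The number $x_0$ and the implied constants depend only on $k,m,T_0,M$, and on bounds for
$\|r\|_*$ and for $B_1,B_2$ or $\nu_1(e)$.
\end{corollary}

\begin{proof}
Take $t=\log x$, $\si=1/t$ and $N=1+\max(m,\Om)$, with $m=0$ in (i). Insert \eqref{Dmod}
or \eqref{Dslow}, and use $w\le1$ and $u\le t(1+|u-t|)$. For $u\ge t-\log2$ we have
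$\varphi(e^u)\le\varphi(x/2)$ and $\nu_{1/T}(e^u)\le\nu_{1/T}(x/2)$. For
$1\le u<t-\log2$ these quantities are bounded, and $(1+T|u-t|)^{-N}\ll1/T$.
\end{proof}

\section{The optimal effective Wiener--Ikehara theorem}\label{sec:optimal}

In this section spectral bounds are constant on $(0,1]$, so that $H(1)\le\rho(\mu,H)$.
The next two theorems transfer the two halves of Lemma \ref{l:exact} to remainders.

\begin{theorem}\label{th:upper}
Given $k,\lambda,m$, $N\ge1$ and $\ve>0$, there is $\theta>0$ with the following property.
Let $t\ge1/\theta$ and $0<\ell\le1$. Suppose that a remainder $r$, a modulus $\mu$ and a
spectral bound $H$ satisfy
\begin{gather}
D(u,h)\le\mu(h)\big(1+|u-t|/\ell\big)^N\qquad(u\ge1,\ 0<h\le\ell),\label{H1}\\
\inf_{0<\si\le N/t}\frac{\eta_k(\si,T)}{2\pi w(\si t)}\le H(T)\qquad(T\ge1),\label{H2}\\
\rho(\mu,H)\le\theta\mu(\ell),\qquad\mu(\ell)+\|r\|_*\le(t/\ell)^NH(1).\label{H3}
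\end{gather}
Then $|r(t)|\le(1+\ve)S(\mu,H)$.
\end{theorem}

\begin{proof}
Here $o(1)$ refers to $\theta\to0$ and is uniform in $t,\ell,r,\mu,H$. Put
$\rho=\rho(\mu,H)$, $\gamma=\sqrt\theta$, $\delta=1/(\gamma\ell)$, $\chi=\chi_{N+k+2}$, and
\[
p(u)=1+|u-t|/\ell,\qquad X(u)=\chi(\delta(u-t)),\qquad Z=X\zeta_t .
\]
By \eqref{concave} and \eqref{H3}, $\rho\le\gamma\mu(1/\delta)$, and hence
\begin{equation}\label{small}
\rho\min(1,\delta h)\le\gamma\mu(h)\qquad(h>0).
\end{equation}
Lemma \ref{l:chi} gives, for $u\ge1$ and $0<h\le1/\delta$,
\begin{equation}\label{Zfacts}
X(u)p(u)^N\le1+o(1),\qquad
|Z(u+h)-Z(u)|\ll\delta hX(u).
\end{equation}
For the first estimate, note that the left side is $\chi(z)(1+\gamma|z|)^N$ with
$z=\delta(u-t)$. In the same range $X(u+h)\asymp X(u)$ and $q(u,h)=1+O(h)$. We shall apply
Lemma \ref{l:exact} to $g=rZ$.

\emph{Rough bounds.} Let $0<\si\le N/t$ and $T\ge1/\ell$. Then $w(\si t)\gg(\si t)^k$, so
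$W_\si(u)\ll(u/t)^k\le p(u)^k$. Also $p(u)\le p(y)(1+T|u-y|)$, and by \eqref{H3},
\[
\|r\|_*(Ty)^{-N}\le H(1)(t/y)^N\le\rho\,p(y)^N\qquad(y\ge1).
\]
So Theorem \ref{th:linear}, used at the point $y$ with exponent $N+k$, gives
\begin{equation}\label{rough}
W_\si(y)|r(y)|\ll\big([rW_\si]_T+\mu(1/T)+\rho\big)p(y)^{N+k}\qquad(y\ge t_0).
\end{equation}
Choose $T$ with $\mu(1/T)+H(T)\le2\rho$. Then $T>1/\ell$, because $2\rho<\mu(\ell)$. By
\eqref{H2} we may choose $\si$ with $[rW_\si]_T\le3\rho$. Since $W_\si(y)\asymp1$ for
$|y-t|\le2\sqrt t$, we obtain
\begin{equation}\label{rough2}
|r(y)|X(y)\ll\rho\qquad(|y-t|\le2\sqrt t).
\end{equation}
Next use \eqref{rough} with $T=1/\ell$, and bound the integral over $(0,t_0)$ by
$O(\|r\|_*)$. For every $\si\le N/t$ this yields
\begin{equation}\label{rough3}
\|rW_\si X\|_1\ll[rW_\si]_{1/\ell}+(t/\ell)^NH(1).
\end{equation}

\emph{The Fourier transform of $g$.} Write $g=(rW_\si X)\,\zeta_tW_\si^{-1}$. Apply
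\eqref{mult1} with $j=N+1$, then Lemma \ref{l:chi} and \eqref{rough3}. As
$\delta\ge1/\ell$, we find
\[
[g]_T\le(1+o(1))[rW_\si]_{T+2\delta}+o(H(1))\qquad(T>0).
\]
The function $g$ does not depend on $\si$. Taking the infimum over $\si$ gives
$[g]_T\le(1+o(1))H(T+2\delta)$.

\emph{The decrease of $g$.} By \eqref{rough2}, $\|g\|_\infty\ll\rho$. So \eqref{small}
gives $g(u)-g(u+h)\le\mu(h)$ for $h\ge1/\delta$. Let $h<1/\delta$. We may assume
$|u+h-t|\le2\sqrt t$, since otherwise both values vanish. Then, by \eqref{H1},
\eqref{Zfacts} and \eqref{rough2},
\begin{align*}
g(u)-g(u+h)&\le Z(u)D(u,h)+\big(q(u,h)Z(u)-Z(u+h)\big)r(u+h)\\
&\le(1+o(1))\mu(h)+O(\rho\delta h),
\end{align*}
which is $(1+o(1))\mu(h)$ by \eqref{small}.

Since $g(t)=r(t)$, Lemma \ref{l:exact}(i) now gives
$|r(t)|\le(1+o(1))S(\mu,H(\cdot+2\delta))$. As $\rho\le2\gamma\mu(1/(2\delta))$,
Lemma \ref{l:stable} completes the proof.
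\end{proof}

\begin{theorem}\label{th:lower}
Given $k,\lambda,m$, $N\ge1$ and $0<\ve<1$, there is $\theta>0$ with the following
property. Suppose that $t\ge1/\theta$, $\rho(\mu,H)\le\theta\mu(1)$ and
$\mu(1)\le t^NH(1)$. Then there is a remainder $r$ of bounded variation, supported in
$|u-t|\le\sqrt t$, such that
\begin{gather*}
r(t)\ge(1-\ve)S(\mu,H),\qquad\|r\|_\infty\ll\rho(\mu,H),\\
D(u,h)\le\mu(h)(1+|u-t|)^{-N}\qquad(u\ge1,\ 0<h\le1),
\end{gather*}
and, for all $T\ge1$,
\[
\eta_k(\si,T)\le
\begin{cases}
2\pi w(\si t)H(T)&\text{if }0<\si\le t^{-2/3},\\
t^{-N}H(T)&\text{if }t^{-2/3}<\si\le1 .
\end{cases}
\]
\end{theorem}

\begin{proof}
Keep the notation of the last proof with $\ell=1$, so that \eqref{small} and
\eqref{Zfacts} hold. Put
\[
\mu_1(h)=\mu(h)+\gamma\mu(1)h,\qquad H_1(T)=H(\max(1,T-2\delta)).
\]
Then $\mu_1\le(1+\gamma)\mu$ on $(0,1]$, $H_1\le H$ and $H_1(\cdot+2\delta)=H$. Only $T>1$
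matters in the definition of $\rho$, so $\rho(\mu_1,H_1)\le2\rho$. By Lemma \ref{l:stable},
\[
S(\mu_1,H_1)\ge S(\mu,H_1)\ge(1-o(1))S(\mu,H).
\]
Apply Lemma \ref{l:exact}(ii) and translate. We obtain a function $g$ satisfying
\eqref{adm} for $\mu_1$ and $H_1$, with $g(t)\ge(1-o(1))S(\mu,H)$. Part (i) of that lemma
and Lemma \ref{l:stable} give $\|g\|_\infty\ll\rho$. Let
\[
r=(1-\ve/2)\,gZ .
\]
The assertions on $r(t)$, $\|r\|_\infty$ and the support are clear. We have
$[gX]_{T+\delta}\le H_1(T+2\delta)=H(T)$ and $\|gX\|_1\ll\rho\le t^NH(1)$. So
Lemma \ref{l:zeta}, with $j=2N+1$, gives both bounds for $\eta_k$.

It remains to estimate the decrease. Let $u\ge1$ and $q=q(u,v)$. If $0<v\le1/\delta$, then
\begin{align*}
(gZ)(u)-q\,(gZ)(u+v)&\le Z(u)\mu_1(v)+\big(Z(u)-qZ(u+v)\big)g(u+v)\\
&\le(1+O(\gamma))X(u)\mu(v)\le(1+o(1))\mu(v)p(u)^{-N}.
\end{align*}
If $1/\delta<v\le1$, both terms on the left are $O(\rho\,p(u)^{-N})$, which is
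$O(\gamma\mu(v)p(u)^{-N})$ by \eqref{small}. Multiply by $1-\ve/2$ and take the supremum
over $v\le h$.
\end{proof}

We now state the main result. Fix $k,\lambda,m$ and $N\ge1$. For each $u\ge1$ let $\mu_u$
be a modulus, with
\[
\mu_u(h)\le\mu_t(h)(1+|u-t|)^N\qquad(u,t\ge1,\ 0<h\le1).
\]
For $0<\si\le1\le T$ let $Y(\si,T)\in[\si^k,\infty]$, and assume that $\si^NY(\si,T)$ is
nondecreasing in each variable. Let $\mathcal C$ be the class of remainders such that
\[
\|r\|_*\le1,\qquad D(u,h)\le\mu_u(h),\qquad\eta_k(\si,T)\le Y(\si,T)
\]
for all $u,T\ge1$ and $h,\si\in(0,1]$. Finally put
\[
H_t(T)=\inf_{0<\si\le1}\frac{Y(\si,\max(1,T))}{2\pi w(\si t)},\qquad
\rho_t=\inf_{T\ge1}\{\mu_t(1/T)+H_t(T)\}.
\]

\begin{theorem}[Optimal effective Wiener--Ikehara theorem]\label{th:main}
If $\rho_t=o(\mu_t(1))$ as $t\to\infty$, then
\[
\sup_{r\in\mathcal C}|r(t)|\sim S(\mu_t,H_t)\asymp\rho_t\qquad(t\to\infty),
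\]
where $S$ is given by \eqref{Sdef} and the constants in $\asymp$ are absolute.
\end{theorem}

\begin{remark}
The hypothesis says that something is gained by letting $T$ grow. For a fixed modulus it
means $\rho_t\to0$. For $\mu_t(1)\asymp t^{\Om_+}$, as under moderate decrease, it means
that the bound $x\rho_{\log x}$ for $A-M$ is $o(x\log^{\Om_+}x)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
We have $\rho_t=\rho(\mu_t,H_t)$, $H_t(1)\ge t^{-k}/2\pi$ and $\mu_t(1)\le t^N\mu_1(1)$.
So for large $t$ the size conditions in Theorems \ref{th:upper} and \ref{th:lower} hold
with $\ell=1$ and with $N'=N+k+1$ in place of $N$.

By \eqref{wfacts}, $v^Nw(v)$ decreases for $v\ge N+k$. Hence the infimum defining $H_t$
may be restricted to $\si\le N'/t$. Every $r\in\mathcal C$ therefore satisfies \eqref{H1}
and \eqref{H2}, and Theorem \ref{th:upper} gives the upper bound.

For the lower bound we check that the remainder of Theorem \ref{th:lower} lies in
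$\mathcal C$ when $t$ is large. The conditions on $\|r\|_*$ and $D$ are clear, and so is
the condition on $\eta_k$ for $\si\le t^{-2/3}$. For larger $\si$,
\[
\eta_k(\si,T)\le t^{-N'}H_t(T)\ll t^{-N'}Y(1/t,T)\le t^{N-N'}Y(\si,T).
\]
The order of $S$ was found in Lemma \ref{l:stable}.
\end{proof}

For example, take $\mu_u(h)=h^\alpha$ and $Y(\si,T)=\si^aT^b$, with $0<\alpha\le1$,
$0<a\le k$ and $b>0$. The largest possible value of $|A(x)-M(x)|$ then has exact order
$x(\log x)^{-a\alpha/(\alpha+b)}$.

We return to the setting of Theorem \ref{th:RR}, where one pair $(\si,T)$ is used and no
regularity is required of $\varphi$.

\begin{corollary}\label{cor:sharp}
Let $A$ and $M$ be as in the introduction, let $\ve>0$, and put
$c=\eta_k(1/\log x,T)/(2\pi w(1))$. Statements \textup{(i)} and \textup{(ii)} hold when $x$
and $T$ exceed a number depending only on $\ve,k,M$, and on bounds for $\|r\|_*$ and for
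$B_1,B_2$ or $\nu_1(e)$.

\textup{(i)} If $A$ is moderately decreasing, $a=(M'(x)+B_1)_+/T$ and $b=B_2\varphi(x/2)$,
then
\[
\frac{|A(x)-M(x)|}x\le(1+\ve)S_0(a,b,c)+\ve\,\frac{\log^{\Om_+}x}T .
\]

\textup{(ii)} Let $f(y)=A(y)/y$ be boundedly decreasing, and let $\mu_0$ be a modulus with
$f(y)-f(y')\le\mu_0(\log(y'/y))$ for $x/2\le y<y'\le2x$. Then, with
$a=(M'(x)-M(x)/x)_+/T$,
\[
\frac{|A(x)-M(x)|}x\le(1+\ve)\Big\{\pi a+\kappa_1\mu_0\Big(\frac\pi{\kappa_1T}\Big)
+\kappa_2c\Big\}+\ve\,\frac{\log^{\Om_+}x}T .
\]

\textup{(iii)} The function $S_0$ in \textup{(i)} is best possible. Let $M(x)=x$, $B_1\ge0$
and $B_2,b',c'>0$. For every large $T$, and then every large $x$, there is an $A$ satisfying
\eqref{moderate} with $\|r\|_*\le1$, $b=b'/T$, $c\le c'/T$ and
\[
\frac{A(x)-x}x\ge(1-\ve)\,S_0\Big(\frac{1+B_1}T,\frac{b'}T,\frac{c'}T\Big).
\]
\end{corollary}

\begin{proof}
We treat (i) and (ii) together, writing $\mu_0\equiv b$ in (i). With $t=\log x$ and $d$ as
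in Section \ref{sec:decrease}, we have $a=d(t)_+/T$ in both cases. Put $\ell=T^{-1/2}$ and
\begin{gather*}
\Lambda=t^{\Om_+}/T+\mu_0(1/T)+c,\\
\mu(h)=\mu_0(h)+aTh+T^{-1/4}\Lambda(1+Th).
\end{gather*}
Let $H=c+T^{-1/4}\Lambda$ on $(0,T]$ and $H=\infty$ beyond. Then \eqref{H2} holds. Since
$a\ll\Lambda$ and $\Lambda\ge1/T$,
\[
\rho(\mu,H)\ll\Lambda,\qquad\mu(\ell)\ge T^{1/4}\Lambda,\qquad
\mu(\ell)+\|r\|_*\ll T\Lambda\le T^{5/4}H(1).
\]
So \eqref{H3} holds with $N=\Om_++3$ for large $T$.

Let $p(u)=1+|u-t|/\ell$ and $h\le\ell$. From \eqref{Dmod} or \eqref{Dslow} and the bounds
for $d$ and $d'$,
\[
D(u,h)\le\mu_0(h)+aTh+O\big(t^{\Om_+}\ell h\,p(u)^{\Om_++1}\big)+O\big(\ell^3p(u)^3\big).
\]
The last term accounts for $|u-t|\ge1/2$, where we use only $\varphi\le1$ or bounded
decrease. As $t^{\Om_+}\ell\le T^{1/2}\Lambda$ and $\ell^3\le T^{-1/2}\Lambda$, this gives
\eqref{H1} for large $T$.

Theorem \ref{th:upper} yields $|r(t)|\le(1+o(1))S(\mu,H)$ as $x,T\to\infty$. In case (i),
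continuity and homogeneity of $S_0$ give $S(\mu,H)=S_0(a,b,c)+o(\Lambda)$. In case (ii),
the choice $E=E_T$ and \eqref{jensen} bound $S(\mu,H)$ by the expression in braces plus
$o(\Lambda)$. In either case $\mu_0(1/T)+c$ is at most a constant times the main
expression. This proves (i) and (ii).

For (iii), apply Theorem \ref{th:lower} with $\lambda=1$, $m=0$, $\mu(h)=(1+B_1)h+b'/T$, and
$H=c'/T$ on $(0,T]$, $H=\infty$ beyond. Here $\rho(\mu,H)\ll1/T$. Put $A(y)=y+y\,r(\log y)$
for $y\ge1$. If $y'=e^hy$ with $0<h\le1$, then $yh\le y'-y$, so
\[
A(y')-A(y)\ge y'-y-y\mu(h)\ge-B_1(y'-y)-yb'/T .
\]
If $h>1$, then $A(y')\ge A(y)$, because $\|r\|_\infty\le1/3$ for large $T$. Also $A(y)=y$
for $y>x^2$. Thus \eqref{moderate} holds with $\varphi=b'/(B_2T)$ on $(1,x^2]$ and
$\varphi=0$ beyond. The remaining assertions are those of Theorem \ref{th:lower}.
\end{proof}

Inequality \eqref{three} is part (i) with $k=1$, combined with Lemma \ref{l:affine}. Take
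$b'=c'$ small in part (iii) and use the expansion of $S_0$ in that lemma. This shows that
\eqref{three}, as an estimate uniform in $A$, fails if any one of $\pi,\kappa_1,\kappa_2$ is
lowered. By the same lemma, the expression in braces in \eqref{three} never exceeds the
optimal value $S_0$ by more than the factor $\max(\kappa_1,\kappa_2)\approx1.243$.

We end with the limits of these results. The quantity $S$ is defined by an extremal problem,
and we do not have a closed form for it. A nondecreasing subadditive modulus lies between its
least concave majorant and half of that majorant, so without concavity
Theorem \ref{th:main} determines the worst case within a factor $2+o(1)$. For bounded $T$ we
have only the estimates of Section \ref{sec:linear}, without best constants. Finally, $k$ is
fixed throughout, so the rates beyond all powers of $1/\log x$, obtained in \cite{D2} from
analytic or ultradifferentiable boundary values, are not covered.

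\end{document}
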